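\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[breaklinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\topq}{\operatorname{top}}
\newcommand{\fav}{\operatorname{fav}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\eps}{\varepsilon}

\title{\bf Exact Bounds on the Metric Distortion of Multiwinner Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In metric multiwinner voting, $n$ agents rank alternatives by distance, a rule selects a committee of $k$ alternatives from the rankings alone, and each agent pays her distance to the $q$-th closest member. Caragiannis, Shah, and Voudouris proved that the optimal distortion is unbounded for $q \le k/3$, is $\Theta(n)$ for $k/3<q\le k/2$, and is constant for $q>k/2$. We determine the distortion in the middle range exactly: for every $n\ge2$ and all such $k$ and $q$, it equals $2\lceil n/2\rceil-1$. A deterministic polynomial-time rule attains this value, and no randomized rule does better. The previous bounds were a factor of about eight apart. For $q>k/2$, we show that the known distortion of $3$ is optimal among polynomial-time randomized rules unless $\mathrm{NP}=\mathrm{RP}$, although randomized rules with unlimited time achieve less than $2.13$.
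\end{abstract}

\section{Introduction}\label{sec:intro}

A ranking reveals which of two alternatives an agent prefers, but not by how much. The \emph{distortion} of a voting rule, introduced by \citet{PR06}, measures the worst-case loss that this causes. In the \emph{metric} version of \citet{ABEPS18}, agents and alternatives are points of an unknown metric space, each agent ranks the alternatives by distance, and a rule is compared with the alternative of smallest total distance to the agents. For a single winner, the optimal distortion is $3$ for deterministic rules \citep{GHS20}, and lies between $2.11264$ and $2.1248$ for randomized rules \citep{CR22,CFHRWY26}.

\citet{CSV22} carried the framework over to committees of $k$ alternatives. In their model, an agent pays her distance to the $q$-th closest member of the committee. Their main result is a trichotomy. With $n$ agents, the optimal distortion is unbounded if $q\le k/3$, linear in $n$ if $k/3<q\le k/2$, and constant if $q>k/2$.

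Neither of the two bounded ranges has been fully understood. In the middle range, which includes the basic problem of electing two representatives ($k=2$ and $q=1$), the proofs of Caragiannis et al.\ give an upper bound of $4n+1$ and a lower bound of about $n/2$. In the last range, \citet{KK22} achieve the optimal deterministic distortion of $3$ in polynomial time. Randomized rules can go well below $3$, but the known ones do so by treating all committees as separate alternatives, which takes exponential time. This leads to the questions that we study:
\begin{quote}
\emph{What is the exact optimal distortion when $k/3<q\le k/2$? In either of the bounded ranges, can an efficient rule gain from randomization?}
\end{quote}

\subsection{Our Contributions}

For $k/3<q\le k/2$, we prove that the optimal distortion is exactly
\[
2\lceil n/2\rceil-1,
\]
that is, $n$ for odd $n$ and $n-1$ for even $n$. This holds for every $n\ge2$, every pair $(k,q)$ in the range, and both deterministic and randomized rules. The upper bound (Theorem~\ref{thm:upper}) comes from a new deterministic polynomial-time rule, \textsc{RelayVeto}. It eliminates agents one by one, with each eliminated agent choosing the next, and elects the favorite alternatives of two of the last four agents. We analyze it by grouping the other agents into pairs and showing that each pair adds at most twice the optimal social cost. The matching lower bound is Theorem~\ref{thm:lower}.

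For $q>k/2$, we prove that no polynomial-time randomized rule has distortion bounded away from $3$ unless $\mathrm{NP}=\mathrm{RP}$ (Theorem~\ref{thm:hard}). This holds when $q/k$ is close to any prescribed ratio in $[1/2,1)$, and even if the rule is given the distances. We obtain the same bound for $q=k$ under a stronger complexity assumption (Theorem~\ref{thm:hard-max}). Thus, in terms of $n$ in the middle range and as a constant in the last, the trichotomy is now tight for efficient rules; see Table~\ref{tab:results}. We do not determine the optimal distortion of randomized rules with unlimited time for $q>k/2$, a question that contains the open single-winner problem.

\begin{table}[t]
\centering
\begin{tabular}{c|l|c|c}
 & Rules & Known bounds & This paper\\ \hline
$q\le k/3$ & all & $+\infty$ & \\[6pt]
$k/3<q\le k/2$ & deterministic or randomized & $[\lceil n/2\rceil-1,\ 4n+1]$ & $2\lceil n/2\rceil-1$\\[6pt]
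 & deterministic & $3$ & \\
$q>k/2$ & randomized, polynomial time & $[2.11264,\ 3]$ & $3$ (unless $\mathrm{NP}=\mathrm{RP}$)\\
 & randomized, unlimited time & $[2.11264,\ 2.1248]$ & \\ \hline
\end{tabular}
\caption{The optimal distortion. Entries for $q>k/2$ refer to the worst case over $n$, $k$, and $q$. For $k=2$ and $q=1$, a deterministic lower bound of $n-1$ was also known \citep{FGP24}.}
\label{tab:results}
\end{table}

\subsection{Related Work}

The closest work is that of \citet{CSV22}, and we use three of its ideas for the middle range: electing the top $q$ alternatives of two agents, tracking which agents share a nearby member of the optimal committee, and the preference profile behind the lower bound. \citet{FGP24} study the special case of $k=2$ and $q=1$ on the real line, and place the optimal deterministic distortion there between $n-1$ and $n+1$. Their rule relies on the order of the alternatives along the line. Our upper bound is smaller and holds in every metric space. Elimination by vetoes was brought to metric distortion by \citet{KK22}, whose \textsc{PluralityVeto} rule inspired ours. Other work on this cost model allows distance queries \citep{BCFRSS24,PS25} or lets the agents themselves be the alternatives \citep{CS25}.

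For $q>k/2$, \citet{CSV22} show that the costs for committees obey the triangle inequality, so every single-winner upper bound transfers in exponential time. The barrier of $3$ for randomized single-winner rules was broken by \citet{CRWW24}. Their bound was improved by \citet{Frank26}, \citet{Ye26}, and \citet{Shah26}, and the best current one is due to \citet{CFHRWY26}. In polynomial time, random dictatorship gives $3-2/n$ \citep{AP17,CSV22}. Caragiannis et al.\ also prove that it is NP-hard to list polynomially many committees of which one approximates the optimum within a factor below $1+2/e$. Our reduction raises this threshold to $3$, which their list of the agents' favorite committees attains. Like theirs, it uses distances $1$ and $3$. Its source is the smooth label cover problem of \citet{Khot02}, and our use of smoothness follows a standard pattern; see, e.g., \citet{GRSW16}.

\section{Preliminaries}

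We follow the notation of \citet{CSV22}. An instance $I=(N,A,d,k,q)$ consists of:
\begin{itemize}
\item a set $N$ of $n\ge2$ \emph{agents} and a set $A$ of $m$ \emph{alternatives};
\item a pseudometric $d$ on $N\cup A$;
\item integers $k$ and $q$ with $1\le q\le k<m$.
\end{itemize}
Each agent $i$ reports a strict ranking $\succ_i$ of $A$ that is \emph{consistent} with $d$, meaning that $x\succ_i y$ implies $d(i,x)\le d(i,y)$.

For $X\subseteq A$ with $|X|\ge q$, let $\topq_i(X)$ consist of the $q$ members of $X$ that $i$ ranks highest, and let
\[
c_i(X)=\max_{x\in\topq_i(X)}d(i,x)
\]
be her \emph{cost} for $X$. Enlarging $X$ never raises this cost. We write $T_i=\topq_i(A)$. A \emph{committee} is a set $C$ of $k$ alternatives, and its \emph{social cost} is $\SC(C)=\sum_{i\in N}c_i(C)$.

A \emph{rule} receives $k$, $q$, and the rankings, and returns a possibly random committee $W$. Its \emph{distortion} on a class of instances is the least $\alpha$ such that $\E[\SC(W)]\le\alpha\cdot\min_C\SC(C)$ for every instance in the class and every consistent profile of rankings; it is unbounded if there is no such $\alpha$. The number of alternatives is not restricted. A rule runs in \emph{polynomial time} if it produces $W$ in time polynomial in $n$ and $m$.

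\section{Exact Distortion With $k/3<q\le k/2$}\label{sec:middle}

Throughout this section, $2q\le k<3q$. Our rule selects two agents $a$ and $b$ and returns a committee that contains $T_a\cup T_b$.

It is convenient to let the agents rank one another. Agent $i$ orders the agents $j\ne i$ by the position in $\succ_i$ of her least preferred member of $T_j$, breaking ties by index. This order is computed from $\succ_i$ and the sets $T_j$, and
\[
\text{if $i$ prefers $j$ to $\ell$, then } c_i(T_j)\le c_i(T_\ell).
\]
For $S\subseteq N$, we say that $i$ \emph{ranks $j$ last in $S$} if $j$ is her least preferred agent of $S\setminus\{i\}$.

The rule, \textsc{RelayVeto}, is given as Algorithm~\ref{alg:relay}. In each round, it shields the agent who is ranked last most often. The most recently eliminated agent then vetoes her least preferred unshielded agent. When four agents remain, the following lemma chooses $a$ and $b$.

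\begin{algorithm}[t]
\eIf{$n\le3$}{
  Let $a$ be any agent, and let $b$ be the agent whom $a$ ranks last in $N$\;
}{
  Set $S\leftarrow N$, and let $p_0$ be any agent\;
  \For{$j=1,\dots,n-4$}{
    Let $z\in S$ be ranked last in $S$ by the largest number of agents of $S$\;
    Let $p_j$ be the agent whom $p_{j-1}$ ranks last in $S\setminus\{z\}$\;
    $S\leftarrow S\setminus\{p_j\}$\;
  }
  Set $K\leftarrow S$, and name its members $a,b,s,t$ as in Lemma~\ref{lem:four}\;
}
Return any committee $W\supseteq T_a\cup T_b$\;
\caption{\textsc{RelayVeto}}
\label{alg:relay}
\end{algorithm}

\begin{lemma}\label{lem:four}
Let $K$ be a set of four agents, and for $i\in K$ let $\fav(i)$ be the agent of $K\setminus\{i\}$ whom $i$ prefers most. The members of $K$ can be named $a,b,s,t$ so that:
\begin{itemize}
\item[(K1)] $\fav(t)\in\{a,b\}$.
\item[(K2)] $\fav(s)\in\{a,b\}$, or $a$ prefers $s$ to $b$.
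\item[(K3)] For each $(i,j)\in\{(s,t),(t,s)\}$, at least one of the following holds: \textup{(i)} $a$ or $b$ prefers $i$ to $j$; \textup{(ii)} $\fav(i)\in\{a,b\}$ and $j$ does not rank $i$ last in $K$.
\end{itemize}
\end{lemma}

\begin{proof}
At most four of the six pairs in $K$ have the form $\{i,\fav(i)\}$. Take any other pair as $\{s,t\}$. Then (K1) and (K2) hold, and we are done unless (K3) fails for some $(i,j)$. In that event, number the agents so that $i=4$ and $j=3$. We then know that agents $1$ and $2$ prefer $3$ to $4$, that agent $3$ ranks $4$ last, and that $\fav(4)\in\{1,2\}$. In particular, $4$ is nobody's favorite.

\paragraph{Case 1: Agent $1$ or agent $2$ does not rank $4$ last.}
Say this is agent $1$. Her order is then $3,4,2$. If $\fav(4)=1$, take $(a,b,s,t)=(1,3,2,4)$. The favorites of $2$ and $4$ lie in $\{1,3\}$, and (K3) holds because $3$ prefers $2$ to $4$ while $1$ prefers $4$ to $2$. If $\fav(4)=2$, take $(a,b,s,t)=(2,3,1,4)$. The favorites of $1$ and $4$ lie in $\{2,3\}$, and (K3) holds because $3$ prefers $1$ to $4$ while $1$ does not rank $4$ last.

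\paragraph{Case 2: Agents $1$, $2$, and $3$ all rank $4$ last.}
Take $b=4$. If two agents of $\{1,2,3\}$ have the same favorite, call them $s$ and $t$, and call that favorite $a$. Then (K1) and (K2) hold, as does option (ii) of (K3) for both pairs. Otherwise, $\fav$ permutes $\{1,2,3\}$ cyclically, and we name these agents so that $\fav(a)=s$, $\fav(s)=t$, and $\fav(t)=a$. Then (K1) and (K2) hold, and (K3) holds by option (i) for $(s,t)$ and by option (ii) for $(t,s)$.
\end{proof}

Since $|T_a\cup T_b|\le2q\le k$, the rule is well defined, and it clearly runs in polynomial time. We need two properties of its elimination phase.

\begin{lemma}\label{lem:relay}
The following hold for $n\ge5$.
\begin{itemize}
\item[(a)] For $1\le j<n-4$, agent $p_j$ prefers $a$ or $b$ to $p_{j+1}$.
\item[(b)] Suppose that $\ell$ is eliminated in a round that starts with the set $S$. Then there are at least two agents $v\in S\setminus\{\ell\}$ who prefer $\ell$ to some agent of $S\setminus\{\ell,v\}$.
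\end{itemize}
\end{lemma}

\begin{proof}
When $p_{j+1}$ is chosen, both $a$ and $b$ are in $S$, and at least one of them is not shielded. This gives (a). For (b), note that $\ell\ne z$, and that $z$ is ranked last at least as often as $\ell$. So at most $\lfloor|S|/2\rfloor$ agents of $S$ rank $\ell$ last in $S$. This leaves at least $\lceil|S|/2\rceil-1\ge2$ agents of $S\setminus\{\ell\}$ who do not.
\end{proof}

We now turn to the costs. Fix an instance and an optimal committee $O$. Let $r_i=c_i(O)$ and $R=\sum_i r_i=\SC(O)$. Agents $i$ and $j$ \emph{overlap}, written $i\sim j$, if $\topq_i(O)\cap\topq_j(O)\ne\varnothing$. Every agent overlaps herself. Because $|O|<3q$,
\begin{equation}\label{eq:three}
\text{among any three agents, some two overlap.}
\end{equation}
Define the \emph{excesses}
\[
e(i,j)=\frac{c_i(T_j)-r_i}{2}\qquad\text{and}\qquad e_i=\min\{e(i,a),e(i,b)\}.
\]
We have $e(i,i)\le0$, and hence $e_a,e_b\le0$. If $i$ prefers $a$ or $b$ to $j$, then $e_i\le e(i,j)$. Finally, $c_i(W)\le r_i+2e_i$ for every $i$, so
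\begin{equation}\label{eq:total}
\SC(W)\le R+2\sum_{i\in N\setminus\{a,b\}}e_i.
\end{equation}
The next lemma contains all our uses of the triangle inequality.

\begin{lemma}\label{lem:triangle}
The excesses satisfy the following.
\begin{itemize}
\item[(a)] If $i\sim j$, then $e(i,j)\le r_j$ and $e_i\le r_j+e_j$. In particular, if $i$ overlaps $w\in\{a,b\}$, then $e_i\le r_w$.
\item[(b)] If $v$ prefers $\ell$ to $u$ and $v\sim u$, then $e(\ell,v)\le r_u+r_v$ and $e_\ell\le r_u+r_v+e_v$.
\item[(c)] If $a$ prefers $i$ to $b$, then $e_i\le r_a+r_b$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), take $y\in\topq_i(O)\cap\topq_j(O)$. For any agent $w$ and any $x\in T_w$,
\[
d(i,x)\le d(i,y)+d(j,y)+d(j,x)\le r_i+r_j+\bigl(r_j+2e(j,w)\bigr).
\]
Thus $e(i,w)\le r_j+e(j,w)$. Apply this with $w=j$, and with $w\in\{a,b\}$.

For (b), part (a) gives $c_v(T_\ell)\le c_v(T_u)\le r_v+2r_u$. Take any $y\in T_\ell$, so that $d(\ell,y)\le r_\ell$. For any agent $w$ and any $x\in T_w$,
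\[
d(\ell,x)\le d(\ell,y)+d(v,y)+d(v,x)\le r_\ell+(r_v+2r_u)+\bigl(r_v+2e(v,w)\bigr).
\]
Thus $e(\ell,w)\le r_u+r_v+e(v,w)$. Apply this with $w=v$, and with $w\in\{a,b\}$.

For (c), use (b) if $a\sim b$. Otherwise, $i$ overlaps $a$ or $b$ by \eqref{eq:three}, and (a) applies.
\end{proof}

Call an agent \emph{remote} if she overlaps neither $a$ nor $b$.

\begin{lemma}\label{lem:split}
If $i\not\sim j$, then $e_i+e_j\le r_a+r_b$, or one of $i,j$ is remote and the other overlaps both $a$ and $b$.
\end{lemma}

\begin{proof}
By \eqref{eq:three}, each of $a$ and $b$ overlaps $i$ or $j$. So if one of $i,j$ is remote, the other overlaps both $a$ and $b$. If neither is remote, then one of them overlaps $a$ and the other overlaps $b$, and Lemma~\ref{lem:triangle}(a) gives the inequality.
\end{proof}

In the next two lemmas, $n\ge4$. The first concerns the two agents of $K$ who are not selected.

\begin{lemma}\label{lem:core}
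The agents $s$ and $t$ satisfy the following.
\begin{itemize}
\item[(a)] If $s\sim t$, then $e_t\le r_s$.
\item[(b)] If $\{i,j\}=\{s,t\}$ and $j$ overlaps both $a$ and $b$, then $e_i\le r_j+\max\{r_a,r_b\}$.
\item[(c)] $e_s+e_t\le R$.
\end{itemize}
\end{lemma}

\begin{proof}
By (K1), $e_t\le e(t,s)$, so (a) follows from Lemma~\ref{lem:triangle}(a).

For (b), we use (K3) and Lemma~\ref{lem:triangle}(b). Under option (i), some $w\in\{a,b\}$ prefers $i$ to $j$, so $e_i\le e(i,w)\le r_j+r_w$. Under option (ii), agent $j$ prefers $i$ to some $w\in\{a,b\}$, so $e(i,j)\le r_w+r_j$. Moreover, $e_i\le e(i,j)$ because $\fav(i)\in\{a,b\}$.

For (c), suppose first that $s\sim t$, so that $e_t\le r_s$. If $\fav(s)\in\{a,b\}$, then $e_s\le e(s,t)\le r_t$. Otherwise, (K2) and Lemma~\ref{lem:triangle}(c) give $e_s\le r_a+r_b$. Either way, $e_s+e_t\le R$. Suppose next that $s\not\sim t$. By Lemma~\ref{lem:split}, we may assume that some $j\in\{s,t\}$ overlaps both $a$ and $b$. Then $e_j\le\min\{r_a,r_b\}$, and adding the bound in (b) gives $e_s+e_t\le r_j+r_a+r_b\le R$.
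\end{proof}

The second lemma concerns the eliminated agents and is the heart of the analysis.

\begin{lemma}\label{lem:outside}
Every $p\in N\setminus K$ has $e_p\le R-r_p$. Moreover, if $p,p'\in N\setminus K$ and $p\not\sim p'$, then $e_p+e_{p'}\le R$.
\end{lemma}

\begin{proof}
If $p$ is not remote, then $e_p\le\max\{r_a,r_b\}\le R-r_p$. By Lemma~\ref{lem:split}, the second claim holds if neither $p$ nor $p'$ is remote. We may therefore assume that $p$ is remote.

Let $F$ be the set of agents who do not overlap $p$. It contains $a$ and $b$, and any two of its members overlap by \eqref{eq:three}. Let $\lambda=\max\{0,\max_{i\in F}e_i\}$. Both claims follow once we show that
\begin{equation}\label{eq:goal}
e_p+\lambda\le R-r_p.
\end{equation}
By Lemma~\ref{lem:triangle}(a), we always have $\lambda\le\min\{r_a,r_b\}$. There are three cases.

\paragraph{Case 1: Neither $s$ nor $t$ is in $F$.}
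Both agents overlap $p$. If $s\sim t$, then $e_p\le r_t+e_t\le r_t+r_s$ by Lemma~\ref{lem:core}(a), and $\lambda\le r_a$. Otherwise, $a$ overlaps some $i\in\{s,t\}$, so $e_p\le r_i+e_i\le r_i+r_a$, and $\lambda\le r_b$. In both situations, $e_p+\lambda\le\sum_{w\in K}r_w\le R-r_p$.

\paragraph{Case 2: Exactly one of $s$ and $t$ is in $F$.}
Write $\{s,t\}=\{i,j\}$ with $j\in F$ and $i\sim p$. Since $j$ overlaps both $a$ and $b$, Lemma~\ref{lem:core}(b) gives $e_p\le r_i+e_i\le r_i+r_j+\max\{r_a,r_b\}$. Again, $e_p+\lambda\le\sum_{w\in K}r_w\le R-r_p$.

\paragraph{Case 3: Both $s$ and $t$ are in $F$.}
Now $s\sim t$, so $e_t\le r_s$. Every member of $F$ overlaps $t$, which gives the additional bound $\lambda\le r_s+r_t$.

All agents outside $F$ are eliminated, and $p$ is one of them. Let $\ell$ be the last of them to be eliminated, and let $S$ be the set at the start of that round. Then $S\setminus\{\ell\}\subseteq F$. Lemma~\ref{lem:relay}(b) offers two choices for $v$, so there are distinct $u,v\in F$ with $v\ne s$ such that $v$ prefers $\ell$ to $u$. By Lemma~\ref{lem:triangle}(b), $e_\ell\le r_u+r_v+e_v$. Also, either $\ell=p$, or $\ell\sim p$ and $e_p\le r_\ell+e_\ell$. Since $\ell$ and $p$ lie outside $F$, inequality \eqref{eq:goal} follows from
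\begin{equation}\label{eq:inside}
r_u+r_v+e_v+\lambda\le\sum_{w\in F}r_w.
\end{equation}
The bounds that we use from here on are symmetric in $a$ and $b$. Up to exchanging these two agents, and because $v\ne s$, the table below lists all possibilities for $u$ and $v$.
\begin{center}
\begin{tabular}{l|c|c|l}
Position of $u$ and $v$ & $e_v\le$ & $\lambda\le$ & Bound on $r_u+r_v+e_v+\lambda$\\ \hline
$v=a$, $u\notin\{a,b\}$ & $0$ & $r_b$ & $r_u+r_a+r_b$\\
$v=a$, $u=b$ & $0$ & $r_s+r_t$ & $r_b+r_a+r_s+r_t$\\
$v\notin\{a,b\}$, $u\notin\{a,b\}$ & $r_a$ & $r_b$ & $r_u+r_v+r_a+r_b$\\
$v=t$, $u=b$ & $r_s$ & $r_a$ & $r_b+r_t+r_s+r_a$\\
$v\notin K$, $u=b$ & $r_a$ & $r_s+r_t$ & $r_b+r_v+r_a+r_s+r_t$
\end{tabular}
\end{center}
In every row, the last column is a sum over distinct members of $F$. This proves \eqref{eq:inside}.
\end{proof}

The distortion bound now follows by pairing the agents.

\begin{theorem}\label{thm:upper}
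For $k/3<q\le k/2$ and $n\ge2$ agents, the distortion of \textsc{RelayVeto} is at most $2\lceil n/2\rceil-1$.
\end{theorem}

\begin{proof}
By \eqref{eq:total}, it suffices to split $N\setminus\{a,b\}$ into $\lceil n/2\rceil-1$ groups, each of total excess at most $R$. For $n=2$, there is nothing to split. For $n=3$, agent $a$ prefers the third agent to $b$, so Lemma~\ref{lem:triangle}(c) applies.

For $n\ge4$, take the groups $\{s,t\},\{p_1,p_2\},\{p_3,p_4\},\dots$, where $p_{n-4}$ forms a group by herself if $n$ is odd. There are $1+\lceil(n-4)/2\rceil=\lceil n/2\rceil-1$ groups. Lemma~\ref{lem:core}(c) handles $\{s,t\}$. Lemma~\ref{lem:outside} handles the singleton and every pair whose members do not overlap. Finally, consider a pair with $p_j\sim p_{j+1}$. By Lemmas~\ref{lem:relay}(a) and~\ref{lem:triangle}(a),
\[
e_{p_j}\le e(p_j,p_{j+1})\le r_{p_{j+1}},
\]
while $e_{p_{j+1}}\le R-r_{p_{j+1}}$ by Lemma~\ref{lem:outside}. The sum is at most $R$.
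\end{proof}

The matching lower bound uses the profile and the first metric of \citet{CSV22}. The improvement comes from replacing their second metric, a line, with a star.

\begin{theorem}\label{thm:lower}
For $k/3<q\le k/2$ and $n\ge2$ agents, every rule, deterministic or randomized, has distortion at least $2\lceil n/2\rceil-1$.
\end{theorem}

\begin{proof}
The claim is trivial for $n=2$, so let $n\ge3$ and $h=\lceil n/2\rceil-1$. The alternatives form three sets $X,Y,Z$ of size $q$. The agents are a set $V$ of size $h$, a set $U$ of size $n-1-h\ge h$, and one more agent $w$. Agents in $V$ report $X\succ Y\succ Z$, agents in $U$ report $Y\succ X\succ Z$, and $w$ reports $Z\succ Y\succ X$, with any order inside each set. Let $W$ be the committee that the rule returns.

\paragraph{Case 1: $Z\not\subseteq W$ with positive probability.}
Place $w$ and $Z$ at one point, and everything else at a second point at distance $1$. This is consistent with the profile. A committee containing $X\cup Z$ has social cost $0$, whereas $w$ has positive expected cost for $W$. The distortion is unbounded.

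\paragraph{Case 2: $Z\subseteq W$ with probability $1$.}
Take a star with three edges of length $1$. Place $w$ at the center, $V$ and $X$ at the first leaf, $U$ and $Y$ at the second, and $Z$ at the third. This is also consistent with the profile. Agent $w$ pays $1$ for every committee, and a committee containing $X\cup Y$ has social cost $1$. Since $k<3q$, the committee $W$ always misses a member of $X$ or of $Y$. Then all agents in $V$, or all agents in $U$, pay $2$. Hence $\SC(W)\ge2h+1=2\lceil n/2\rceil-1$.
\end{proof}

\section{Optimal Distortion of Efficient Rules With $q>k/2$}\label{sec:hard}

For $q>k/2$, distortion $3$ is achievable deterministically in polynomial time \citep{KK22}. We show that randomization does not improve on this constant.

Our reductions produce \emph{approval instances}. Such an instance specifies $N$, $A$, $k$, $q$, and the set of alternatives that each agent approves. A committee \emph{satisfies} an agent if she approves at least $q$ of its members. The instance is \emph{$\eps$-good} if some committee satisfies at least a $1-\eps$ fraction of the agents, and \emph{$\eps$-bad} if no committee satisfies more than an $\eps$ fraction.

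\begin{lemma}\label{lem:gap}
Let $\gamma\in(0,2]$ and $\eps=\gamma/16$. Suppose that a polynomial-time rule has distortion at most $3-\gamma$ for a family of pairs $(k,q)$. Then, for these pairs, some randomized polynomial-time algorithm accepts every $\eps$-good instance with probability at least $2\eps$, and never accepts an $\eps$-bad instance. This remains true if the rule is given the distances.
\end{lemma}

\begin{proof}
Put each agent at distance $1$ from the alternatives that she approves and at distance $3$ from the others. Put any two agents, and any two alternatives, at distance $2$. This is a metric, and an agent pays $1$ if she is satisfied and $3$ otherwise. Run the rule on any consistent profile, and accept if $\SC(W)<(3-2\eps)n$. This is impossible in a bad instance. In a good instance, $\E[\SC(W)]\le(3-\gamma)(1+2\eps)n\le(3-10\eps)n$. By Markov's inequality, we then reject with probability at most $(3-10\eps)/(3-2\eps)\le1-2\eps$.
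\end{proof}

We reduce from \emph{label cover}. An instance consists of a biregular bipartite multigraph $(U,V,E)$, alphabets $\Sigma_U$ and $\Sigma_V$ of size at least $2$, and a map $\pi_e:\Sigma_V\to\Sigma_U$ for each edge $e$. A labeling of the vertices satisfies $e=(u,v)$ if $\pi_e$ sends the label of $v$ to the label of $u$. The \emph{value} of the instance is the largest fraction of edges that a labeling satisfies. For every $\delta>0$, there are constant-size alphabets for which it is NP-hard to distinguish value $1$ from value at most $\delta$ \citep{ALMSS98,Raz98,Feige98}.

An instance is \emph{$J$-smooth} if, for every $v\in V$ and all distinct $\ell,\ell'\in\Sigma_V$, at most a $1/J$ fraction of the edges $e$ at $v$ have $\pi_e(\ell)=\pi_e(\ell')$. For every constant integer $J$, the hardness persists on $J$-smooth instances \citep{Khot02}.\footnote{Replace $V$ by $V^J$, labeled by $\Sigma_V^J$. For each coordinate $j$ and each edge $e=(u,v_j)$, join $(v_1,\dots,v_J)$ to the tuple obtained by replacing $v_j$ with $u$. The map on this edge applies $\pi_e$ in coordinate $j$ and keeps the other coordinates. The new instance is biregular, and value $1$ is preserved. Fixing $j$ and the other coordinates leaves a copy of the original instance, so the value does not increase. Two labels that differ in some coordinate can collide only when $j$ is that coordinate.}

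Let $\Delta$ be the degree of the vertices in $U$. A \emph{fractional labeling} is a vector $x\in[0,1]^{V\times\Sigma_V}$ whose entries sum to $|V|$. For each $u\in U$, it induces a vector $\mu_u$ indexed by $\Sigma_U$:
\[
\mu_u(\sigma)=\frac1\Delta\sum_{e=(u,v)}\ \sum_{\ell\in\pi_e^{-1}(\sigma)}x_{v,\ell}.
\]
The next lemma shows that these vectors are typically flat when the value is small. Expectations over vertices and edges are uniform.

\begin{lemma}\label{lem:flat}
In a $J$-smooth instance of value at most $\delta$, every fractional labeling satisfies
\[
\E_u\|\mu_u\|_1=1\qquad\text{and}\qquad\E_u\|\mu_u\|_\infty\le J\delta+\sqrt{2/J}.
\]
\end{lemma}

\begin{proof}
Let $M_v=\sum_\ell x_{v,\ell}$. By biregularity, $\E_u\|\mu_u\|_1=\E_vM_v=1$. Label each $u$ with a maximizer $\sigma_u$ of $\mu_u$. For $e=(u,v)$, let $y_e=\sum_{\ell\in\pi_e^{-1}(\sigma_u)}x_{v,\ell}$, so that $\E_u\|\mu_u\|_\infty=\E_ey_e$.

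A vertex $v$ with $M_v\le J$ can be labeled at random so that each $\ell$ has probability at least $x_{v,\ell}/J$. An edge $e$ at $v$ is then satisfied with probability at least $y_e/J$. So the edges at such vertices contribute at most $J\delta$ to $\E_ey_e$.

For a vertex $v$ with $M_v>J$, smoothness gives
\[
\E_{e\ni v}\,y_e^2\le\sum_{\ell,\ell'}x_{v,\ell}\,x_{v,\ell'}\Pr_{e\ni v}\bigl[\pi_e(\ell)=\pi_e(\ell')\bigr]\le M_v+\frac{M_v^2}{J}\le\frac{2M_v^2}{J}.
\]
Hence $\E_{e\ni v}\,y_e\le M_v\sqrt{2/J}$, and the edges at these vertices contribute at most $\sqrt{2/J}$.
\end{proof}

We also use the standard fact that, for a prime $P$ and uniform $(\alpha,\beta)\in\mathbb{Z}_P^2$, the values $\alpha c+\beta$ with $c\in\mathbb{Z}_P$ are uniform and pairwise independent. We view them as integers in $\{0,\dots,P-1\}$.

\begin{theorem}\label{thm:hard}
Fix a rational $\rho\in[1/2,1)$ and a constant $\gamma>0$. Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time randomized rule has distortion at most $3-\gamma$ on the instances with $q=\lfloor\rho k\rfloor+1$, even if it is given the distances.
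\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gap}, it suffices to show, for every constant $\eps\in(0,1)$, that distinguishing $\eps$-good from $\eps$-bad instances with $q=\lfloor\rho k\rfloor+1$ is NP-hard. Set
\[
\tau=\lceil3/\eps\rceil,\qquad J=2(32\tau^3)^2,\qquad\delta=\frac{1}{32\tau^3J},\qquad\kappa=\frac{1-\rho}{\tau}.
\]
Take a $J$-smooth label cover instance whose value is either $1$ or at most $\delta$.

Let $H=\lceil64\tau|V|/\kappa^2\rceil$. There are $H$ alternatives for each pair $(v,\ell)\in V\times\Sigma_V$, which we call its \emph{copies}. Let $k=H|V|<m$ and $q=\lfloor\rho k\rfloor+1$. Identify the alternatives with distinct elements of $\mathbb{Z}_P$, for a prime $P\in[m,2m]$.

There is one agent for each tuple $(u,\phi,\alpha,\beta)$ with $u\in U$, $\phi:\Sigma_U\to\{1,\dots,\tau\}$, and $\alpha,\beta\in\mathbb{Z}_P$. Given $\phi$, let $\xi(\sigma)=1-\tau$ if $\phi(\sigma)=1$, and $\xi(\sigma)=1$ otherwise. For a uniformly random agent, the variables $\xi(\sigma)$ are independent, with mean $0$ and variance $\tau-1$. For a copy $c$ of $(v,\ell)$, define
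\[
\theta(c)=\rho-\frac{\kappa}{2|V|}+\frac{\kappa}{\Delta}\sum_{e=(u,v)}\xi\bigl(\pi_e(\ell)\bigr),
\]
where the sum is over the edges between $u$ and $v$, if any. Since $|\theta(c)-\rho|\le\kappa\tau=1-\rho$, we have $\theta(c)\in[0,1]$. The agent approves $c$ if $\alpha c+\beta<\lceil P\theta(c)\rceil$. The construction takes polynomial time.

Consider a committee $C$, and let $x_{v,\ell}$ be the fraction of the copies of $(v,\ell)$ that it contains. Then $x$ is a fractional labeling, and
\[
\sum_{c\in C}\theta(c)=\rho k+\kappa H\Bigl(\langle\mu_u,\xi\rangle-\frac12\Bigr).
\]
Fix $u$ and $\phi$, and let $Z$ be the number of members of $C$ approved by the agent with random $(\alpha,\beta)$. She is satisfied exactly when $Z>\rho k$. The mean of $Z$ differs from the sum above by at most $k/P\le1\le\kappa H/8$. By pairwise independence, its variance is at most $k$. Chebyshev's inequality now gives
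\begin{equation}\label{eq:conc}
\Pr_{\alpha,\beta}\Bigl[\,\Bigl|Z-\rho k-\kappa H\Bigl(\langle\mu_u,\xi\rangle-\frac12\Bigr)\Bigr|\ge\frac{\kappa H}{4}\Bigr]\le\frac{64k}{\kappa^2H^2}\le\frac1\tau.
\end{equation}

\paragraph{Case 1: The value is $1$.}
Fix a labeling that satisfies all edges, and let $C$ consist of all copies of the pairs $(v,\ell)$ in which $\ell$ is the label of $v$. Each $\mu_u$ is then the unit vector at the label of $u$, so $\langle\mu_u,\xi\rangle=1$ with probability $1-1/\tau$. By \eqref{eq:conc}, at most a $2/\tau\le\eps$ fraction of the agents are not satisfied. The instance is $\eps$-good.

\paragraph{Case 2: The value is at most $\delta$.}
Let $C$ be any committee. Lemma~\ref{lem:flat} gives $\E_u\|\mu_u\|_\infty\le1/(16\tau^3)$, and shows that at most a $1/\tau$ fraction of the vertices $u$ have $\|\mu_u\|_1>\tau$. For every other $u$, Chebyshev's inequality gives
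\[
\Pr_\phi\Bigl[\langle\mu_u,\xi\rangle>\frac14\Bigr]\le16\tau\|\mu_u\|_2^2\le16\tau^2\|\mu_u\|_\infty.
\]
So $\langle\mu_u,\xi\rangle>1/4$ for at most a $2/\tau$ fraction of the pairs $(u,\phi)$. For each remaining pair, \eqref{eq:conc} shows that $Z>\rho k$ with probability at most $1/\tau$. Thus $C$ satisfies at most a $3/\tau\le\eps$ fraction of the agents, and the instance is $\eps$-bad.
\end{proof}

The reduction is deterministic. It therefore also shows that, unless $\mathrm{P}=\mathrm{NP}$, no deterministic polynomial-time algorithm can list committees of which one is a $(3-\gamma)$-approximation.

For the endpoint $q=k$, we use the following result, which is the main reduction of \citet{Man17} applied to the nearly linear PCP of \citet{Dinur07}. For every constant $\eta>0$, a 3SAT formula with $s$ clauses can be mapped in time $2^{O(s^{3/4}\polylog s)}$ to a graph $G$ and an integer $K\ge2$ with two properties. If the formula is satisfiable, then $G$ has a clique on $K$ vertices. Otherwise, every $K$ vertices of $G$ span at most $\eta\binom K2$ edges.

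\begin{theorem}\label{thm:hard-max}
Fix a constant $\gamma>0$. If a polynomial-time randomized rule has distortion at most $3-\gamma$ on the instances with $q=k$, then 3SAT with $s$ clauses has a randomized algorithm with running time $2^{O(s^{3/4}\polylog s)}$.
\end{theorem}

\begin{proof}
Let $\eps$ be as in Lemma~\ref{lem:gap}, let $L=2/\eps^2$, and construct $(G,K)$ with $\eta=1/(2L^2)$. The alternatives are the edges of $G$, and $q=k=\binom K2$. We may assume that $G$ has more than $k$ edges, since otherwise the clique is easy to detect. Identify the vertices with distinct elements of $\mathbb{Z}_P$, for a prime $P\ge K/\eps$ that is polynomial in the size of $G$. Each pair $(\alpha,\beta)\in\mathbb{Z}_P^2$ is an agent. She \emph{marks} vertex $v$ if $\alpha v+\beta<\lfloor\eps P/K\rfloor$, and approves the edges with no marked endpoint. A random agent marks the vertices pairwise independently, each with probability in $[\eps/(2K),\eps/K]$.

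If $G$ has a clique on $K$ vertices, then the edges of the clique satisfy all but at most an $\eps$ fraction of the agents. So a satisfiable formula yields an $\eps$-good instance.

Suppose that the formula is unsatisfiable. We claim that every $k$ edges touch more than $LK$ vertices. If not, a random set of $K$ of the touched vertices would contain each of these edges with probability greater than $K(K-1)/(LK)^2\ge\eta$, contradicting the choice of $G$. Hence, for any committee, the number of marked vertices that it touches has mean at least $L\eps/2=1/\eps$, and its variance is at most its mean. This number is zero with probability at most $\eps$, so the instance is $\eps$-bad. Lemma~\ref{lem:gap} completes the proof.
\end{proof}

\section{Extensions and Open Problems}

We have determined the optimal distortion for $k/3<q\le k/2$ for every number of agents, and shown that $3$ is the optimal constant for efficient rules when $q>k/2$, unless $\mathrm{NP}=\mathrm{RP}$. The proof of Theorem~\ref{thm:upper} gives slightly more than its statement. \textsc{RelayVeto} uses only $2q$ seats, and the analysis uses only that $O$ has fewer than $3q$ members. The same guarantee therefore holds for $2q$ seats against the best set of up to $3q-1$ alternatives.

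The main remaining question concerns randomized rules with unlimited time for $q>k/2$. When $q=k$, this is exactly the single-winner problem. One direction is the reduction of \citet{CSV22}. For the other, replace each alternative by $k$ co-located copies; the optimum is unchanged, and a committee costs at least as much as any one of its members. We do not know whether a smaller distortion is possible when $k/2<q<k$. It would also be interesting to prove Theorem~\ref{thm:hard-max} assuming only $\mathrm{NP}\ne\mathrm{RP}$, and to settle the middle range for instances with fewer than $3q$ alternatives, to which Theorem~\ref{thm:lower} does not apply.

\end{document}
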